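\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\US}{\mathbb S}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\mm}{\mathsf m}
\newcommand{\pp}{\mathsf p}
\newcommand{\ve}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[The Lorentz gas under spherical equidistribution]{The low-density Lorentz gas under spherical equidistribution alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marklof and Str\"ombergsson proved that the Lorentz gas with spherically symmetric scatterers converges in the Boltzmann--Grad limit to a random flight process, provided that the scatterer configuration has a density and satisfies six hypotheses. We show that one of these, spherical equidistribution, is enough. It implies the existence of the density and two of the other hypotheses, and the remaining three are not needed. The scatterers need not have any symmetry. Without any equidistribution, we prove that every separated configuration with a positive density has Markovian limits along subsequences, and we give a necessary and sufficient condition for a Markovian limit to exist for all scattering maps. Finally, an example shows that the limit can fail to exist if the uniformity in the spherical equidistribution is dropped, even when the other five hypotheses are retained.
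\end{abstract}

\maketitle

\section{Introduction}

In the Lorentz gas a point particle travels through $\R^d$, $d\geq2$, and is deflected by identical obstacles of size $\rho$ attached to the points of a locally finite set $\cP$. For random initial data the trajectory is a stochastic process. The basic problem, which goes back to Lorentz \cite{Lo}, is to find its limit as $\rho\to0$ on the scale $\rho^{1-d}$ of the mean free path.

For Poisson configurations the limit obeys the linear Boltzmann equation \cite{Ga,Sp,BBS}. For lattices it does not, and it is Markovian only on an extended phase space \cite{CG,MS1,MS2}. The general theory is due to Marklof and Str\"ombergsson \cite[Theorems 1.1--1.3]{MS}. They prove convergence for spherically symmetric scatterers when $\cP$ has positive density and satisfies six hypotheses, called [P1--3] and [Q1--3]. They verify these for Poisson, periodic and cut-and-project sets, and Palmer and Str\"ombergsson \cite{PS} do so for finite unions of lattices. Recently Lutsko and Marklof \cite{LM} treated generic polyhedra placed on a lattice in dimension $d\geq3$.

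In \cite[\S5.6]{MS} it is asked whether any of the six hypotheses can be dropped, whether there is convergence along subsequences when the limit does not exist, and whether spherical symmetry can be removed. We answer these three questions.

\subsection{The assumption on the scatterer configuration}

Let $\US$ be the unit sphere, with surface measure $dv=d\omega(v)$. Vectors are rows. Fix a map $R:\US\to\mathrm{SO}(d)$, continuous away from one point, with $vR(v)=e_1$, and put $D_\rho=\operatorname{diag}(\rho^{d-1},\rho^{-1},\dots,\rho^{-1})$. A \emph{marking} is a map $\vs$ from $\cP$ to a compact metric space $\Sigma$. The configuration seen from $q\in\cP$ in the direction $v$ is
\[
\cQ_\rho(q,v)=\bigl\{\bigl((p-q)R(v)D_\rho,\vs(p)\bigr):p\in\cP\setminus\{q\}\bigr\}.
\]
We regard it as a counting measure on $\R^d\times\Sigma$, with the vague topology, and we identify $A\subset\R^d$ with $A\times\Sigma$ when counting points. The spherical equidistribution hypothesis of \cite{MS} reads as follows.

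\begin{itemize}
\item[{\bf[P2]}] There are a set $\cE\subset\cP$ of asymptotic density zero and point processes $\Xi_\vs$, whose laws depend continuously on $\vs\in\Sigma$, with the following property. For every $T\geq1$ and every absolutely continuous law of $v$, the law of $\cQ_\rho(q,v)$ converges weakly to that of $\Xi_{\vs(q)}$ as $\rho\to0$, uniformly for $q$ in
\[
\cP_T(\rho)=\{q\in\cP\setminus\cE:|q|<T\rho^{1-d}\}.
\]
\end{itemize}

We recall the other five hypotheses, none of which we assume. [P1] says that the marked points have asymptotic density $c\vol\times\mm$, where $c>0$ and $\mm$ is a probability measure on $\Sigma$. [P3] says that the rescaled free path length from a macroscopically random initial point is tight. [Q1--3] require that each $\Xi_\vs$ be $\mathrm{SO}(d-1)$-invariant, that its points have distinct first coordinates, and that large voids be unlikely, uniformly in $\vs$ and in their position.

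\subsection{The Lorentz process for general scatterers}\label{sec:scat}

Let $\cL=\{(v,w):v\in\US,\ w\perp v\}$ be the space of oriented lines $w+\R v$, with measure $dz=dv\,dw$. We write $|A|$ for the measure of $A\subset\cL$. Fix a compact subset $K$ of the closed unit ball with $0$ in its interior, and let $Z\subset\cL$ be the compact set of lines that meet $K$. A \emph{scattering map} for $K$ is a map
\[
\Psi:Z_0\to Z,\qquad (v,w)\mapsto(v_+,w_+),
\]
where $Z_0\subset Z$ is open in $\cL$ and $|Z\setminus Z_0|=0$, such that
\begin{itemize}
\item[(S1)] $\Psi$ is $C^1$, injective, and preserves $dz$;
\item[(S2)] for each $v$, the map $w\mapsto v_+(v,w)$ is a local diffeomorphism.
\end{itemize}
We always assume that $K$ has a scattering map. In particular $|\partial Z|=0$.

The particle moves freely with unit speed as long as it avoids the scatterers $p+\rho K$, $p\in\cP$. Suppose that the closed ball of radius $\rho$ about $p$ is disjoint from all other such balls, and that the particle enters it along $p+\rho w+\R v$ with $(v,w)\in Z_0$. It then leaves the ball along $p+\rho w_++\R v_+$ after a time $\rho\tau(v,w)$, where $\tau$ is finite and measurable. We count this as one collision. In all other situations any measurable convention may be used.

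For billiards and potentials, the invariance of $dz$ is Liouville's theorem. Our setting includes every hard convex body with $C^2$ boundary whose Gauss curvature is almost everywhere positive, and every potential of finite range, radial or not, whose scattering satisfies the conditions above. For a radial potential, $\Psi$ rotates $v$ and $w$ in their plane through the deflection angle $\vartheta(|w|)$, and (S2) holds wherever $\vartheta'\sin\vartheta\neq0$. Thus we cover the dispersing potentials of \cite[Theorem 1.3]{MS}, as well as the larger class for which an argument is outlined in \cite[\S5.5]{MS}.

Measure length and time in units of $\rho^{1-d}$. Let the initial data $(q_0,v_0)$ have an absolutely continuous law $\Lambda$ on $\R^d\times\US$, whose density we also denote by $\Lambda$. Let $\Theta^{(\rho)}(t)$ be the position and direction at time $t$. For the $j$th collision, let $x_j$ be the centre of the scatterer, $\vs_j$ its mark, $z_j=(v_{j-1},w_j)\in Z$ the incoming line, and $\xi_j$ the length of the preceding flight.

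A \emph{random flight process} is a motion at unit speed along a random polygonal path whose segments have lengths $0<\xi_j<\infty$ with $\sum\xi_j=\infty$. Convergence to such a process will refer to the locally uniform topology for the position and the $L^1_{\rm loc}$ topology for the direction. Our proof also gives convergence of the finite-dimensional distributions and, for hard convex bodies, convergence in the Skorokhod topology.

\begin{thm}\label{thm:main}
Let $\cP$ be a locally finite set satisfying {\rm[P2]}. Then $\cP$ has an asymptotic density $c\in[0,\infty)$. If $c>0$, then {\rm[P1]} and {\rm[P3]} hold, and for every scattering map and every $\Lambda$ the process $\Theta^{(\rho)}$ converges in distribution to a random flight process as $\rho\to0$.
\end{thm}

If $c=0$, the limit is trivially free motion. The next theorem describes the limit when $c>0$.

\begin{thm}\label{thm:chain}
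Assume {\rm[P2]} and $c>0$. Jointly with $(q_0,v_0)$, the sequence $(\xi_j,\vs_j,z_j)_{j\geq1}$ converges in distribution to a Markov chain. Given the first $j\geq1$ collisions, $v_j$ is the direction of $\Psi z_j$, and $(\xi_{j+1},\vs_{j+1},w_{j+1})$ has law
\[
k(\vs_j,\Psi z_j;\xi,\vs,w)\,d\xi\,d\mm(\vs)\,dw .
\]
The function $k$ satisfies $0\leq k\leq c$ and depends only on $K$ and the marked set $\cP$. Given $(q_0,v_0)$, the density of $(\xi_1,\vs_1,w_1)$ is
\begin{equation}\label{kg}
c\int_\xi^\infty\!\!\int_\Sigma\int_{(v_0,w')\in Z}k\bigl(\vs',(v_0,w');\xi',\vs,w\bigr)\,dw'\,d\mm(\vs')\,d\xi'.
\end{equation}
\end{thm}

For hard spheres and dispersing potentials, $z_j$ is a function of $(v_{j-1},v_j)$, and we recover the second-order Markov process of \cite[Theorem 1.2]{MS}.

\subsection{Configurations without uniform equidistribution}

The uniformity in [P2] cannot simply be omitted.

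\begin{thm}\label{thm:example}
For every $d\geq2$ there is a Delone set $\cP$ which, with the trivial marking, has the following properties.
\begin{itemize}
\item[(a)] For every $q\in\cP$ and every absolutely continuous law of $v$, $\cQ_\rho(q,v)$ converges in distribution to one and the same point process. Moreover {\rm[P1]}, {\rm[P3]} and {\rm[Q1--3]} hold.
\item[(b)] For hard spheres and a suitable $\Lambda$, $\Theta^{(\rho)}$ does not converge in distribution.
\end{itemize}
\end{thm}

The Markov structure of the limit points, however, needs no equidistribution at all. From now on the marking may depend on $\rho$. We say that the Lorentz process has a \emph{Markov limit} if, for every $\Lambda$, the sequence
\begin{equation}\label{record}
(q_0,v_0),\ (x_1,\vs_1,z_1),\ (x_2,\vs_2,z_2),\ \dots
\end{equation}
converges in distribution to a Markov chain. We call $\cP$ \emph{separated in density} if the set of points having another point within distance $s$ has upper density tending to $0$ as $s\to0$. Uniformly discrete sets have this property. By the ergodic theorem, so has almost every realisation of a simple stationary ergodic point process of finite intensity.

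\begin{thm}\label{thm:subseq}
Let $\cP$ have asymptotic density $c>0$ and be separated in density, and fix $K$. There are markings $\vs_\rho$, with values in a fixed compact metric space, with the following property. Every sequence $\rho\to0$ has a subsequence along which, for every scattering map, the Lorentz process has a Markov limit and converges to a random flight process.
\end{thm}

Theorems \ref{thm:main}, \ref{thm:chain} and \ref{thm:subseq} are deduced from a limit theorem for configurations that may themselves vary with $\rho$. It involves three conditions, stated in Sections \ref{sec:ass} and \ref{sec:kernel}. Condition [D] is constant density and [N] is the absence of clusters. Condition [F] says that the law of a single flight from a typical scatterer is asymptotically a function of the position and the mark of that scatterer. This last condition is exactly what is required.

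\begin{thm}\label{thm:iff}
Fix $K$ and assume {\rm[D]} and {\rm[N]}. The Lorentz process has a Markov limit for every scattering map for $K$ if and only if {\rm[F]} holds.
\end{thm}

\subsection{Outline of the paper}

In Section \ref{sec:points} we derive [P1], [P3] and [N] from [P2]. The comparison of intensities with spherical averages adapts an argument from \cite[\S2.4]{MS}, which goes back to Veech \cite{Ve}. We complement it with two inequalities of second moment type. Section \ref{sec:first} treats a single flight. The markings of Theorem \ref{thm:subseq} are constructed there by an iteration modelled on universal type spaces \cite{MZ} and on the iterated degree measures of graph limit theory \cite{GR}.

In Section \ref{sec:conv} we replace the induction in \cite[Chapter 4]{MS} by a direct computation of the measure of the orbits with a given itinerary. Finding such orbits by a contraction argument is familiar from the anti-integrable limit of billiards \cite{Ch}, and the approximation of a billiard by a Markov chain on small boxes is in the spirit of \cite{BSC}. Section \ref{sec:last} contains the proofs of Theorems \ref{thm:iff} and \ref{thm:example}. The example uses the fact that vanishingly small random perturbations can destroy the lattice statistics; compare Wennberg \cite{We}.

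\section{Point sets and key assumptions}\label{sec:points}

\subsection{Density and absence of clusters}\label{sec:ass}

In macroscopic units the scatterers are the sets $x+\ve K$, $x\in X_\ve$, where
\[
\ve=\rho^d,\qquad X_\ve=\rho^{d-1}\cP .
\]
More generally, let $X_\ve$ be any family of locally finite sets, with markings $\vs_\ve:X_\ve\to\Sigma$, where $\ve$ may be restricted to a sequence tending to $0$. Put $Y=\R^d\times\Sigma$ and $y(x)=(x,\vs_\ve(x))$. Through $y(\cdot)$ we regard functions on $Y$ as functions on $X_\ve$. Let
\[
\nu_\ve=\ve^{d-1}\sum_{x\in X_\ve}\delta_x,\qquad M_\ve=\ve^{d-1}\sum_{x\in X_\ve}\delta_{y(x)} .
\]
We write $x^{\perp v}$ for the component of $x$ orthogonal to $v$, and $\beta$ for the volume of the unit ball in $\R^{d-1}$. A pair $(x,v)\in X_\ve\times\US$ is \emph{$\eta$-crowded} if some $x'\in X_\ve\setminus\{x\}$ satisfies $|(x'-x)\cdot v|\leq\eta$ and $|(x'-x)^{\perp v}|\leq4\ve$.

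\begin{itemize}
\item[{\bf[D]}] $\nu_\ve\to c\vol$ vaguely, for some $c>0$.
\item[{\bf[N]}] For every ball $B$,
\[
\lim_{\eta\to0}\limsup_{\ve\to0}\,(\nu_\ve\times\omega)\{(x,v):x\in B,\ (x,v)\text{ is $\eta$-crowded}\}=0 .
\]
\end{itemize}

\subsection{First consequences}

For $x\neq x'$ write $x'-x=su$ with $s>0$ and $u\in\US$. Clearly
\begin{equation}\label{cap}
\omega\{v:|(x'-x)^{\perp v}|\leq A\ve\}\ll(A\ve/s)^{d-1}\qquad(A>0).
\end{equation}
The line $x+\ve w+\R v$ has the coordinates $z=(v,w)$ relative to $x$. Relative to $x'$ its coordinates are
\begin{equation}\label{zprime}
z'=\bigl(v,\,w-\ve^{-1}(x'-x)^{\perp v}\bigr).
\end{equation}

\begin{lem}\label{lem:pair}
Let $a,a'\in C_c(\cL)$ and $\eta>0$, and put $\bar a(u)=\int_{u^\perp}a(u,w)\,dw$. As $\ve\to0$, uniformly for $s\geq\eta$,
\begin{align}
\int_{v\cdot u>0}a\bigl(v,\ve^{-1}(x'-x)^{\perp v}\bigr)\,dv&=(\ve/s)^{d-1}\bigl(\bar a(u)+o(1)\bigr),\label{pair1}\\
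\int_{v\cdot u>0}a(z)a'(z')\,dz&=(\ve/s)^{d-1}\bigl(\bar a(u)\bar a'(u)+o(1)\bigr).\label{pair2}
\end{align}
\end{lem}

\begin{proof}
Write $v$ as the direction of $u+(\ve/s)\zeta$ with $\zeta\in u^\perp$. Only bounded $\zeta$ contribute. For these, $\ve^{-1}(x'-x)^{\perp v}=-\zeta+O(\ve)$ and $dv=(1+O(\ve))(\ve/s)^{d-1}d\zeta$. Moreover $v^\perp$ is carried to $u^\perp$ by a rotation within $O(\ve)$ of the identity. Both formulas follow by uniform continuity.
\end{proof}

\begin{lem}\label{lem:sep}
If $\cP$ has finite density and is separated in density, then {\rm[N]} holds.
\end{lem}

\begin{proof}
Fix $s_0>0$. Let $X'_\ve$ come from the points of $\cP$ that have no other point within distance $s_0$, and let $X''_\ve=X_\ve\setminus X'_\ve$. A ball of radius $t$ about $x\in X'_\ve$ contains $O_{s_0}(t^d\ve^{1-d})$ other points of $X'_\ve$. Dyadic summation gives
\begin{equation}\label{near}
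\sum_{x'\in X'_\ve,\ 0<|x'-x|\leq\eta}(\ve/|x'-x|)^{d-1}\ll_{s_0}\eta .
\end{equation}
By \eqref{cap}, we may therefore discard, at a cost $O_{s_0,B}(\eta)$, the pairs $(x,v)$ with $x\in X'_\ve\cap B$ for which another point of $X'_\ve$ lies within $2\eta$ longitudinally and $8\ve$ transversally. For fixed $v$, each point of $X''_\ve$ makes at most one of the remaining $x\in X'_\ve$ $\eta$-crowded. The measure in [N] is thus $O_{s_0,B}(\eta)+O(\nu_\ve(X''_\ve\cap B'))$ for a larger ball $B'$. Let $\ve$, $\eta$ and $s_0$ tend to $0$, in this order.
\end{proof}

For $0<r\leq1$ and $\ell>0$ let
\begin{equation}\label{count}
N(q,v)=\#\{x\in X_\ve:0<(x-q)\cdot v<\ell,\ |(x-q)^{\perp v}|<r\ve\}.
\end{equation}
Hypothesis [P3] is the statement that $\lim_{\ell\to\infty}\limsup_{\ve\to0}\Lambda(N=0)=0$ when $r=1$ and $\Lambda$ is uniform on $B\times\US$, for any ball $B$.

\begin{lem}\label{lem:void}
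Assume {\rm[D]} and {\rm[N]}, and put $\lambda=c\beta r^{d-1}\ell$. For every $\Lambda$,
\[
\limsup_{\ve\to0}\Lambda(N=0)\leq\frac1{1+\lambda}.
\]
\end{lem}

\begin{proof}
We may assume that the density $\Lambda$ is continuous with compact support. Let $N_\eta$ be the number of ordered pairs of points counted in \eqref{count} that satisfy $|(x'-x)\cdot v|>\eta$. Substitute $q=x+\ve w-tv$. Then [D] and \eqref{pair2}, applied to continuous majorants, give
\begin{equation}\label{moments}
\begin{gathered}
\lim\EE_\Lambda N=\lambda,\\
\limsup\EE_\Lambda N_\eta\leq2(c\beta r^{d-1})^2\int_{\R^d}\int_\US\int_0^\ell\!\int_0^{\ell-s}\Lambda(x-tu,u)\,dt\,ds\,du\,dx=\lambda^2 .
\end{gathered}
\end{equation}
Let $N'$ count only those $x$ in \eqref{count} for which $(x,v)$ is not $\eta$-crowded. Then $N'(N'-1)\leq N_\eta$, so $\limsup\EE_\Lambda N'^2\leq\lambda+\lambda^2$. By [N], $\liminf_\ve\EE_\Lambda N'\to\lambda$ as $\eta\to0$. Now use $\Lambda(N>0)\geq(\EE_\Lambda N')^2/\EE_\Lambda N'^2$.
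\end{proof}

\subsection{Consequences of spherical equidistribution}

Assume [P2]. We may suppose that $\cP\neq\cE$. Let $\Sigma'$ be the closure of $\vs(\cP\setminus\cE)$. Call $(\rho_n,q_n)$ an \emph{approximating sequence} for $\vs$ if $\rho_n\to0$, $\vs(q_n)\to\vs$, and $q_n\in\cP_T(\rho_n)$ for some fixed $T$.

Let $v$ be uniformly distributed on $\US$. Since [P2] holds for all absolutely continuous laws of $v$, along an approximating sequence we have
\begin{equation}\label{joint}
\bigl(v,\cQ_{\rho_n}(q_n,v)\bigr)\to(v,\Xi_\vs)\quad\text{in distribution, with $\Xi_\vs$ independent of $v$.}
\end{equation}
By compactness of $\Sigma'$, every bounded upper semicontinuous $G$ therefore satisfies
\begin{equation}\label{usc}
\limsup_{\rho\to0}\ \sup_{q\in\cP_T(\rho)}\EE\,G(\cQ_\rho(q,v))\leq\sup_{\vs\in\Sigma'}\EE\,G(\Xi_\vs).
\end{equation}

\begin{prop}\label{prop:P1}
Assume {\rm[P2]}. Then $M_\ve\to\vol\times m$ for a finite measure $m$ on $\Sigma'$, and {\rm[N]} holds. For $\vs\in\Sigma'$, almost surely no point of $\Xi_\vs$ has first coordinate zero.
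\end{prop}

\begin{proof}
Let $I_\vs$ be the intensity measure of $\Xi_\vs$. We write points of $\R^d$ as $(t,\zeta)\in\R\times\R^{d-1}$.

\emph{Step 1: The upper density is finite.} The laws of the $\Xi_\vs$ form a compact family, which is therefore tight. By \eqref{usc} there is $n_0$ such that, for small $\rho$ and all $q\in\cP_1(\rho)$, the set $\cQ_\rho(q,v)$ has fewer than $n_0$ points in the closed unit ball with probability at least $\frac12$. Hence there is a $v$ for which this happens for at least half of the $q\in\cP_1(\rho)$. The corresponding points $qR(v)D_\rho$ lie in $[-1,1]\times[-\ve^{-1},\ve^{-1}]^{d-1}$, and any set of diameter $1$ contains at most $n_0$ of them. Thus $\#\cP_1(\rho)\ll\ve^{1-d}$. As $\cE$ has density zero,
\[
\#\{p\in\cP:|p|\leq s\}\ll s^d\qquad(s\geq1).
\]
In particular the $M_\ve$ are vaguely precompact.

\emph{Step 2: Short distances.} Fix $q\in\cP\setminus\cE$. By \eqref{cap} and Step 1, the expected number of points of $\cQ_\rho(q,v)$ in $\{|t|<\eta,\ |\zeta|<A\}$ is, for small $\rho$,
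\begin{equation}\label{short}
\ll\sum_{0<|p-q|\leq2\eta\rho^{1-d}}\Bigl(\frac{A\rho}{|p-q|}\Bigr)^{d-1}\ll A^{d-1}\bigl(\eta+O_q(\rho^{d-1})\bigr).
\end{equation}
The expected number of points in an open set is lower semicontinuous under convergence in distribution. Hence $I_\vs\{|t|<\eta,|\zeta|<A\}\ll A^{d-1}\eta$, first for $\vs=\vs(q)$ and then uniformly for $\vs\in\Sigma'$. So $I_\vs$ is locally finite and vanishes on $\{t=0\}$. Condition [N] follows from \eqref{usc}, with $G$ the indicator of having a point in $\{|t|\leq\eta,\ |\zeta|\leq4\}$.

\emph{Step 3: Invariance.} Let $\vs=\vs(q)$ with $q\in\cP\setminus\cE$. Since $\cQ_{r\rho}=\cQ_\rho D_r$, the law of $\Xi_\vs$ is invariant under all $D_r$. We claim that it is also invariant under the shears $n_b:(t,\zeta)\mapsto(t,\zeta+tb)$.

For a skew-symmetric matrix $J$, the vector $v'=ve^{\ve J}$ is again uniformly distributed, and
\[
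\cQ_\rho(q,v')=\cQ_\rho(q,v)\,D_\rho^{-1}R(v)^{-1}R(v')D_\rho .
\]
At continuity points of $R$, the matrix $R(v)^{-1}R(v')$ tends to the identity, and its first row is $vR(v')=e_1-\ve vJR(v)+o(\ve)$. Its conjugate by $D_\rho$ therefore tends to $n_b$, where $(0,b)=-vJR(v)$. By \eqref{joint}, the law of $\Xi_\vs$ is invariant under this $n_b$ for almost every $v$. Choose one $v$ that works for a countable dense set of $J$. The resulting vectors $b$ are dense in $\R^{d-1}$, which proves the claim.

The $D_r$ and $n_b$ preserve volume and generate a group acting simply transitively on each half-space $\{\pm t>0\}$. By uniqueness of Haar measure, $I_{\vs(q)}=\vol\times m_q^\pm$ there, for finite measures $m_q^\pm$ on $\Sigma$. Define
\[
c=\sup\{m_q^\pm(\Sigma):q\in\cP\setminus\cE\}.
\]
This is finite by Step 2. By Step 2 and lower semicontinuity,
\begin{equation}\label{intens}
I_\vs(\,\cdot\times\Sigma)\leq c\vol\qquad(\vs\in\Sigma').
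\end{equation}

\emph{Step 4: A lower bound.} Let $M$ be any limit point of $M_\ve$, and fix $q\in\cP\setminus\cE$. Take nonnegative $a\in C(\US)$, $g\in C_c((0,\infty)\times\Sigma)$ and $\varphi\in C_c(\R^{d-1})$, where $\varphi$ is radial with integral $1$. Consider
\[
\int_\US a(\pm v)\sum_{(t,\zeta,\vs)\in\cQ_\rho(q,v)}g(\pm t,\vs)\varphi(\zeta)\,dv .
\]
By \eqref{joint}, its lower limit is at least $\int a\,d\omega\int g\,dt\,dm_q^\pm$. By \eqref{pair1} with $x=\rho^{d-1}q\to0$, along the sequence defining $M$ it tends to
\[
\int|x|^{1-d}a(x/|x|)\,g(|x|,\vs)\,dM(x,\vs).
\]
Comparing the two in polar coordinates gives $M\geq\vol\times m^\pm_q$. Now fix a weak limit $m$ of measures $m_q^\pm$ whose masses tend to $c$. Then $m(\Sigma)=c$, and $M\geq\vol\times m$ for every limit point $M$.

\emph{Step 5: The matching upper bound.} Fix a ball $B$, and let $X'_\ve$ consist of the points of $X_\ve\cap B$ that do not come from $\cE$. Let $C=\{|t|\leq\eta,|\zeta|\leq A\}$, $V=\vol(C)$ and $\alpha=1+cV$. For $x_*\in\R^d$ put
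\[
n(x_*,v)=\#\{x\in X'_\ve:|(x-x_*)\cdot v|\leq\eta,\ |(x-x_*)^{\perp v}|\leq A\ve\}.
\]
For small $\ve$ this vanishes outside the $2\eta$-neighbourhood $B^+$ of $B$, and $\int n\,dx_*=V\nu_\ve(X'_\ve)$. We integrate the elementary inequality
\[
n\min(n,2\alpha)\geq2\alpha n-\alpha^2
\]
over $x_*\in B^+$ and average over $v$. On the left, expand the first factor as a sum over $x=\rho^{d-1}q\in X'_\ve$, and use the rescaled position $b\in C$ of $x$ relative to $x_*$ as the variable of integration. The left side is then at most
\[
\nu_\ve(X'_\ve)\int_C\sup_{q\in\cP_T(\rho)}\EE\min\bigl(1+\cQ_\rho(q,v)(C-b),\,2\alpha\bigr)\,db
\]
for a suitable $T$. By \eqref{usc}, \eqref{intens} and Fatou's lemma, this is at most $\nu_\ve(X'_\ve)V(\alpha+o(1))$. It follows that
\[
\limsup_{\ve\to0}\nu_\ve(B)\leq\frac{\alpha}V\vol(B^+)=(c+V^{-1})\vol(B^+).
\]
Let $A\to\infty$ and then $\eta\to0$. We find that every limit point $M$ has spatial marginal at most $c\vol$. By Step 4, $M=\vol\times m$. Finally, $m$ is carried by $\Sigma'$ because $\cE$ has density zero.
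\end{proof}

If $c>0$, Proposition \ref{prop:P1} gives [D] and [P1], with $\mm=m/c$, and Lemma \ref{lem:void} gives [P3].

\section{First collisions}\label{sec:first}

\subsection{The law of a single flight}\label{sec:kernel}

Equip $X_\ve\times Z$ with the measure $\mu_\ve=\nu_\ve\times dz$. Given $(x,z)$ with $z=(v,w)$, consider the centres $x'$ for which the line $z'$ in \eqref{zprime} lies in $Z$ and $\xi=(x'-x)\cdot v$ is positive. Choose the one with least $\xi$, and set $F_\ve(x,z)=(x',z')$. If there is none, put $\xi=\infty$ and leave $F_\ve$ undefined. We ignore the null set of directions in which two centres have the same value of $x\cdot v$.

The map $F_\ve$ is injective. It preserves $\mu_\ve$, since for fixed $v$ it is piecewise a translation. The reversal $z=(v,w)\mapsto\bar z=(-v,w)$ conjugates $F_\ve$ to its inverse.

Call a centre \emph{isolated} if no other centre lies within distance $4\ve$. If a line meets two scatterers, one of which has an isolated centre, then the two centres differ by more than $3\ve$ in the direction of the line. Hence $F_\ve$ describes the true free flight whenever $x$ and $x'$ are isolated.

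Let $\cM(\Sigma)$ be the compact metrisable space of measures of mass at most $|Z|$ on $Z\times[0,\infty)\times\Sigma\times Z$, with the vague topology. Let $\kappa_{x,\ve}\in\cM(\Sigma)$ be the image of $dz$, restricted to $\{\xi<\infty\}$, under the map $z\mapsto(z,\xi,\vs_\ve(x'),z')$. It depends on $K$ but not on $\Psi$.

\begin{itemize}
\item[{\bf[F]}] There are a Radon measure $M$ on $Y$ and a Borel map $y\mapsto\kappa_y\in\cM(\Sigma)$ such that, vaguely on $Y\times\cM(\Sigma)$,
\[
\ve^{d-1}\sum_{x\in X_\ve}\delta_{(y(x),\kappa_{x,\ve})}\to\int_Y\delta_{(y,\kappa_y)}\,dM(y).
\]
\end{itemize}

\subsection{Bounding the measure of irregular flights}

We call the flight from $(x,z)$ to $(x',z')$ \emph{$\delta$-regular} if
\begin{itemize}
\item $\delta<\xi<\delta^{-1}$;
\item neither $(x,v)$ nor $(x',v)$ is $\delta$-crowded;
\item the segment from $x+\ve w$ to $x'+\ve w'$ has distance greater than $\delta\ve$ from every other scatterer.
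\end{itemize}

\begin{lem}\label{lem:reg}
Assume {\rm[D]} and {\rm[N]}. For every ball $B$,
\[
\lim_{\delta\to0}\limsup_{\ve\to0}\mu_\ve\{(x,z):x\in B,\ \text{the flight is not $\delta$-regular}\}=0 .
\]
\end{lem}

\begin{proof}
Let $K$ contain the ball of radius $r$ about $0$, and let $\eta<1$. Suppose that $\xi>\ell+1$ and that $(x,v)$ is not $\eta$-crowded. Then $N(x+\ve w+tv,v)=0$ for $0<t<\eta$. On the set of such data, the map $(x,z,t)\mapsto(x+\ve w+tv,v)$ is injective and carries $d\mu_\ve\,dt$ to $dq\,dv$. By Lemma \ref{lem:void}, the measure of these flights has upper limit $O_{B,r}(1/(\eta\ell))$. Together with [N] this gives
\[
\lim_{\ell\to\infty}\limsup_{\ve\to0}\mu_\ve\{x\in B,\ \xi>\ell\}=0 .
\]

Now fix $\ell\geq1$ and consider flights with $\xi\leq\ell$. By [N] and the invariance of $\mu_\ve$, those for which $(x,v)$ or $(x',v)$ is $\eta$-crowded have small measure when $\eta$ is small. The others satisfy $\xi>\eta$.

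Let $\delta<\min(\eta,1/\ell)$, and suppose that one of these other flights is not $\delta$-regular. Then a third scatterer, with centre $x''$, lies within $\delta\ve$ of the segment. Since neither end is crowded, $\eta<(x''-x)\cdot v<\xi-\eta$. By minimality of $\xi$, the line has coordinates $z''\notin Z$ relative to $x''$. Hence $z''\in Z^\delta\setminus Z_0$, where $Z^\delta$ is the set of lines within distance $\delta$ of $K$.

The compact sets $Z^\delta\setminus Z_0$ decrease to a null set as $\delta\to0$, so their indicators have majorants $a'_\delta\in C_c(\cL)$ with $\int a'_\delta\to0$. Sum \eqref{pair2} over the pairs $x,x''$ and use [D]. This bounds the upper limit of the measure of these flights by $O_B(\ell\int a'_\delta)$, which tends to $0$ with $\delta$.
\end{proof}

Under [D] and [F] we can write $dM=dx\,dm_x(\vs)$ with $m_x(\Sigma)=c$.

\begin{lem}\label{lem:kernel}
Assume {\rm[D]}, {\rm[N]} and {\rm[F]}. For $M$-almost every $y=(x,\vs)$, the first marginal of $\kappa_y$ is $dz$. Conditionally on $z=(v,w)$, we have $z'=(v,w')$, and $(\xi,\vs',w')$ has a probability density bounded by $1$ with respect to $d\xi\,dm_{x+\xi v}(\vs')\,dw'$.
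\end{lem}

\begin{proof}
The first marginal of $\kappa_{x,\ve}$ is at most $dz$, and this property passes to $\kappa_y$. By Lemma \ref{lem:reg}, $\kappa_y$ gives the full mass $|Z|$ to $\{0<\xi<\infty\}$ for almost every $y$. This proves the first assertion.

Put $y'=(x',\vs')$ with $x'=x+\xi v$. The law of $(y,z,y',z')$ under $dM\,d\kappa_y$ is the vague limit of the corresponding laws for $F_\ve$. We bound the latter from above by dropping the requirement that $\xi$ be minimal. By \eqref{pair2}, the limit is dominated on $\{x\neq x'\}$ by $|x'-x|^{1-d}dM(y)\,dM(y')\,dw\,dw'$, where $v$ is the direction of $x'-x$. Now use polar coordinates for $x'-x$.
\end{proof}

We denote by $F(y,z;\cdot)$ the conditional law of $(y',z')$ given $(y,z)$. This is the \emph{transition kernel}. The measure $dM\,dz\,F(y,z;dy',dz')$ inherits from $F_\ve$ the invariance under
\begin{equation}\label{reverse}
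(y,z,y',z')\mapsto(y',\bar z',y,\bar z).
\end{equation}
In particular $F$ preserves $M\times dz$.

\subsection{Two ways to verify [F]}

\begin{prop}\label{prop:F}
If {\rm[P2]} holds and $c>0$, then {\rm[F]} holds with $M=c\vol\times\mm$ and with $\kappa_y$ depending only on the mark.
\end{prop}

\begin{proof}
The flight from $(\rho^{d-1}q,z)$ is determined by the point of $\cQ_\rho(q,v)$ with least first coordinate in the cylinder
\[
C_z=\{(t,\zeta):t>0,\ (v,w-(0,\zeta)R(v)^{-1})\in Z\}.
\]
Define $\kappa_\vs$ by the same rule, with $\Xi_\vs$ in place of $\cQ_\rho(q,v)$, taking the expectation over the event that a unique such point exists.

Let $\vs\in\Sigma'$, and let $z$ be uniformly distributed in $Z$. As in \eqref{joint}, along an approximating sequence $(z,\cQ_{\rho_n}(q_n,v))$ converges to the independent pair $(z,\Xi_\vs)$. Almost surely $R$ is continuous at $v$, no point of $\Xi_\vs$ has $t=0$, and no point gives a line in $\partial Z$. The second statement is part of Proposition \ref{prop:P1}, and the third follows from $|\partial Z|=0$ by Fubini's theorem. So a compactly supported continuous function of the flight data is almost surely continuous at $(z,\Xi_\vs)$, unless there is a \emph{tie}. By this we mean that the least first coordinate in $C_z$ is attained at least twice, counting multiplicity.

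Let $\gamma_\ell(\vs)$ be $|Z|$ times the probability of a tie at some $t<\ell$. For every $\eta>0$, the portmanteau theorem shows that along an approximating sequence
\[
\liminf_n\,\bigl|\{z:\xi<\ell,\ (x',v)\text{ is $\eta$-crowded}\}\bigr|\geq\gamma_\ell(\vs).
\]
We have $M_\ve\to M$, and $\cE$ is negligible. Skorokhod's representation theorem and Fatou's lemma therefore give
\[
\int_{B\times\Sigma}\gamma_\ell\,dM\leq\liminf_{\ve\to0}\mu_\ve\{x\in B,\ \xi<\ell,\ (x',v)\text{ is $\eta$-crowded}\}.
\]
By [N] and the invariance of $\mu_\ve$, the right side tends to $0$ with $\eta$. Hence ties have probability zero for $\mm$-almost every $\vs$. For such $\vs$, the measures $\kappa_{x,\ve}$ tend to $\kappa_\vs$ along every approximating sequence. The extended continuous mapping theorem \cite[Theorem 4.27]{Ka} now yields [F].
\end{proof}

\begin{prop}\label{prop:marks}
Assume {\rm[D]}. There are a compact metrisable space $\widetilde\Sigma$, a continuous map $\widetilde\Sigma\to\Sigma$ and markings $\widetilde\vs_\ve:X_\ve\to\widetilde\Sigma$ lifting $\vs_\ve$, such that every sequence $\ve\to0$ has a subsequence along which {\rm[F]} holds for $\widetilde\vs_\ve$.
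\end{prop}

\begin{proof}
Start with $\Sigma_0=\Sigma$ and $\vs_\ve^{(0)}=\vs_\ve$. Let $\kappa^{(i)}_{x,\ve}$ be the flight law for the marking $\vs_\ve^{(i)}$, and define
\[
\Sigma_{i+1}=\Sigma_i\times\cM(\Sigma_i),\qquad\vs_\ve^{(i+1)}(x)=\bigl(\vs_\ve^{(i)}(x),\kappa^{(i)}_{x,\ve}\bigr).
\]
Put $\widetilde\vs_\ve=(\vs_\ve^{(i)})_{i\geq0}$, and let $\widetilde\Sigma\subset\prod_i\Sigma_i$ be the closure of the set of all values $\widetilde\vs_\ve(x)$. Denote the corresponding flight laws by $\widetilde\kappa_{x,\ve}$.

If a test function $f$ depends on the mark only through its $i$th coordinate, then $\widetilde\kappa_{x,\ve}(f)=\kappa^{(i)}_{x,\ve}(f)$. This is a continuous function of $\vs_\ve^{(i+1)}(x)$, the same function for all $x$ and $\ve$. Such $f$ are uniformly dense. Hence $\widetilde\kappa_{x,\ve}=\kappa(\widetilde\vs_\ve(x))$ for a single continuous map $\kappa:\widetilde\Sigma\to\cM(\widetilde\Sigma)$. So [F] holds along any subsequence for which the marked empirical measures converge. By [D] these measures are vaguely precompact.
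\end{proof}

\section{Convergence to a random flight process}\label{sec:conv}

Throughout this section we assume [D] and [N] and fix a scattering map $\Psi$. The \emph{collision map} $T_\ve(x,z)=F_\ve(x,\Psi z)$ is injective and preserves $\mu_\ve$ on its domain.

\subsection{Orbits with a given itinerary}

By (S2), the map $\pi(v,w)=(v,v_+)$ is a local diffeomorphism $Z_0\to\US\times\US$. Partition $\US$, up to a null set, into finitely many small open geodesically convex \emph{cells}. A \emph{box} is an open set $E$, with closure in $Z_0$, such that $\pi$ is a diffeomorphism on a neighbourhood of $\overline E$ and $\pi(E)=U\times U'$ is a product of cells. In the coordinates $(v,v')\in U\times U'$ we have
\[
z=(v,b^-(v,v')),\qquad\Psi z=(v',b^+(v,v')),\qquad dz=\sigma(v,v')\,dv\,dv' .
\]
Here $b^\pm$ are $C^1$ with bounded derivatives, and $\sigma=|\det\partial_{v'}b^-|$ is a branch of the differential cross section.

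For each $\theta\in(0,1)$ we fix a partition and a finite family of disjoint boxes such that
\begin{itemize}
\item the boxes cover $Z$ up to measure $\theta$;
\item each $E$ and each $\Psi E$ has diameter less than $\theta$;
\item $\sup\sigma\leq e^\theta\inf\sigma$ on each box.
\end{itemize}
To obtain them, choose a compact subset of $Z_0$ of measure greater than $|Z|-\theta$. For a sufficiently fine partition, take the components of the sets $\pi^{-1}(U\times U')$ that meet it.

A \emph{symbol} is a set $a=\{x\}\times E$, where $x\in X_\ve$ and $E$ belongs to our family. Put
\[
\pp(a_1,\dots,a_n)=\mu_\ve\Bigl(\bigcap_{j=1}^nT_\ve^{-(j-1)}a_j\Bigr),\qquad
\widehat\pp(a_1,\dots,a_n)=\pp(a_1)\prod_{j=1}^{n-1}\frac{\pp(a_j,a_{j+1})}{\pp(a_j)} .
\]
Call the pair $(\{x\}\times E,\{x'\}\times E')$ \emph{$\delta$-good} if there is a $\delta$-regular flight from $\{x\}\times\Psi E$ to $\{x'\}\times E'$ whose direction has distance greater than $\sqrt\ve$ from the boundaries of the cells.

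\begin{lem}\label{lem:itin}
Fix $n$ and $\theta<\delta$, and let $\ve$ be sufficiently small. Let $a_j=\{x_j\}\times E_j$, $1\leq j\leq n$, be symbols all of whose consecutive pairs are $\delta$-good, so that $\pi(E_j)=U_{j-1}\times U_j$ for some cells $U_0,\dots,U_n$. Put $s_j=|x_{j+1}-x_j|$ and $\sigma_j^*=\sup_{E_j}\sigma$. Then, with an absolute implied constant,
\[
\pp(a_1,\dots,a_n)=e^{O(n\theta)}\,\ve^{d-1}\omega(U_0)\,\omega(U_n)\prod_{j=1}^n\sigma^*_j\prod_{j=1}^{n-1}(\ve/s_j)^{d-1}.
\]
\end{lem}

\begin{proof}
Write $b_j^\pm,\sigma_j$ for the functions attached to $E_j$. The velocities $v_j\in U_j$ of an orbit with this itinerary satisfy, for $1\leq j<n$,
\begin{equation}\label{fix}
v_j=\frac{\Delta_j}{|\Delta_j|},\qquad\Delta_j=x_{j+1}-x_j+\ve b^-_{j+1}(v_j,v_{j+1})-\ve b_j^+(v_{j-1},v_j).
\end{equation}
Conversely, every solution of \eqref{fix} in $U_0\times\dots\times U_n$ is such an orbit. Indeed, the segment from $x_j+\ve b_j^+$ to $x_{j+1}+\ve b^-_{j+1}$ has its endpoints within $\theta\ve$ of those of a $\delta$-regular flight. It therefore meets no other scatterer, and $x_j,x_{j+1}$ are isolated.

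Fix $v_0\in U_0$ and put $h_0\equiv v_0$. We construct inductively $C^1$ maps $h_j:U_{j+1}\to U_j$ with derivative $O(\ve)$, such that the first $j$ equations are equivalent to $v_i=h_i(v_{i+1})$ for $1\leq i\leq j$. In the rest of the proof, implied constants may depend on $n$, $\theta$ and $\delta$.

Substitute $v_{j-1}=h_{j-1}(v_j)$ in the $j$th equation. As a function of $v_j\in U_j$, the right side has derivative $O(\ve)$ and takes values within $O(\ve)$ of the direction of $x_{j+1}-x_j$. The closed cap of radius $\frac12\sqrt\ve$ about that direction lies in $U_j$. So there is a unique fixed point $v_j=h_j(v_{j+1})$, and it is $C^1$ in $v_{j+1}$ by the implicit function theorem.

The derivative of $\Delta\mapsto\Delta/|\Delta|$ at $\Delta_j$ is $|\Delta_j|^{-1}$ times the projection onto $v_j^\perp$, and $\partial_{v'}b^-_{j+1}(v_j,\cdot)$ takes values in $v_j^\perp$. Therefore
\begin{gather*}
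Dh_j=(I+O(\ve))\,\frac\ve{s_j}\,\partial_{v'}b^-_{j+1},\\
|\det Dh_j|=(1+O(\ve))(\ve/s_j)^{d-1}\sigma_{j+1}(v_j,v_{j+1}).
\end{gather*}
This completes the induction.

The orbits are thus parametrised by $(v_0,v_n)\in U_0\times U_n$. For fixed $v_0$, the map $v_n\mapsto v_1=h_1\circ\dots\circ h_{n-1}(v_n)$ is injective, since $(v_0,v_1)$ determines the orbit. The lemma follows by changing variables in $\ve^{d-1}\int\sigma_1\,dv_0\,dv_1$.
\end{proof}

The next proposition says that the symbols form an approximate Markov chain. No equidistribution is assumed.

\begin{prop}\label{prop:markov}
For every $n$ and every ball $B$,
\[
\lim_{\theta\to0}\limsup_{\ve\to0}\sum\bigl|\pp(a_1,\dots,a_n)-\widehat\pp(a_1,\dots,a_n)\bigr|=0,
\]
where the sum runs over the sequences of symbols with all centres in $B$.
\end{prop}

\begin{proof}
Fix $\delta$ and let $\theta<\delta$. If all consecutive pairs are $\delta$-good, then Lemma \ref{lem:itin} for the lengths $1$, $2$ and $n$ gives $\widehat\pp=e^{O(n\theta)}\pp$, because the factors $\omega(U_j)$ telescope. These sequences contribute $O_{n,B}(\theta)$.

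By the invariance of $\mu_\ve$ we have $\sum_a\pp(a,a')\leq\pp(a')$ and $\sum_{a'}\pp(a,a')\leq\pp(a)$. Summing either $\pp$ or $\widehat\pp$ over all symbols other than $a_j,a_{j+1}$ thus gives at most $\pp(a_j,a_{j+1})$. So the remaining sequences contribute at most $2n\sum\pp(a,a')$, the sum being over the pairs with centres in $B$ that are not $\delta$-good.

Each flight counted in this last sum is either not $\delta$-regular or has its direction within $\sqrt\ve$ of a cell boundary. The latter flights have measure $o(1)$. Let $\ve\to0$, then $\theta\to0$, then $\delta\to0$, and use Lemma \ref{lem:reg}.
\end{proof}

\subsection{Joint distribution of successive collisions}

Assume now also [F]. Define $H_\ve g=g\circ T_\ve$, with the value $0$ where $T_\ve$ is undefined, and
\[
Hg(y,z)=\int g\,dF(y,\Psi z;\cdot).
\]
These operators are contractions of $L^1$ and $L^\infty$, with respect to $\mu_\ve$ and $M\times dz$ respectively.

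\begin{thm}\label{thm:stat}
Assume {\rm[D]}, {\rm[N]} and {\rm[F]}. For $f_1,\dots,f_n\in C_c(Y\times Z)$,
\[
\int\prod_{j=1}^nf_j\circ T_\ve^{j-1}\,d\mu_\ve\to\int f_1H\bigl(f_2H(\cdots Hf_n)\bigr)\,dM\,dz .
\]
\end{thm}

\begin{proof}
We may take $f_j\geq0$. Let $\Pi$ be the operator that averages in $z$ over each box and gives $0$ outside the boxes. It is a contraction of $L^1$ and $L^\infty$, and it tends strongly to the identity on $L^1(M\times dz)$ as $\theta\to0$. Also $\limsup_\ve\|f_j-\Pi f_j\|_{L^1(\mu_\ve)}\to0$. Define
\[
g_{n,\ve}=g_n=\Pi f_n,\qquad g_{j,\ve}=\Pi f_j\cdot\Pi H_\ve g_{j+1,\ve},\qquad g_j=\Pi f_j\cdot\Pi Hg_{j+1}.
\]
If we replace each $f_j$ by $\Pi f_j$, the integral on the left becomes a sum over symbols with weights $\pp$. If we then replace $\pp$ by $\widehat\pp$, it becomes $\int g_{1,\ve}\,d\mu_\ve$. By Proposition \ref{prop:markov}, the total error vanishes as $\ve\to0$ and then $\theta\to0$. Moreover $\int g_1\,dM\,dz$ tends to the claimed limit as $\theta\to0$. It thus suffices to show, for fixed $\theta$, that $\int g_{1,\ve}\,d\mu_\ve\to\int g_1\,dM\,dz$.

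For uniformly bounded functions $\phi_\ve$ on $X_\ve$ and $\phi$ on $Y$, all vanishing outside a fixed compact set, write $\phi_\ve\rightsquigarrow\phi$ if
\[
\int|\phi_\ve-h|\,dM_\ve\to\int|\phi-h|\,dM\qquad\text{for all }h\in C_c(Y).
\]
To verify this relation we may modify $\phi_\ve$ and $\phi$ by errors that are arbitrarily small in $L^1$, uniformly for small $\ve$. We claim that $g_{j,\ve}(\cdot,E)\rightsquigarrow g_j(\cdot,E)$ for every box $E$. The case $j=1$, $h=0$ then finishes the proof.

The claim is clear for $j=n$. Assume it for $j+1$, and let $\gamma>0$. Approximate each $g_{j+1}(\cdot,E')$ in $L^1(M)$, and each $1_{E'}$ in $L^1(dz)$, by continuous functions. This produces $G\in C_c(Y\times Z)$ with
\[
\|g_{j+1}-G\|_{L^1(M\times dz)}<\gamma,\qquad\limsup_{\ve\to0}\|g_{j+1,\ve}-G\|_{L^1(\mu_\ve)}<\gamma .
\]
By the contraction property we may replace both $g_{j+1,\ve}$ and $g_{j+1}$ by $G$. Since $x'=x+\xi v+O(\ve)$, we have, uniformly in $x$,
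\[
\Pi H_\ve G(x,E)=\frac1{|E|}\int1_{\Psi E}(z)\,G(x+\xi v,\vs',z')\,d\kappa_{x,\ve}+o(1).
\]
The same formula, with $\kappa_y$ and without the error, gives $\Pi HG(y,E)$. The first marginals of these measures are at most $dz$, so we may replace $1_{\Psi E}$ by a continuous function with a uniformly small error. After multiplication by $\Pi f_j(y,E)$, what remains is a continuous, compactly supported function on $Y\times\cM(\Sigma)$, evaluated at $(y(x),\kappa_{x,\ve})$ and at $(y,\kappa_y)$ respectively. For it the relation $\rightsquigarrow$ is immediate from [F].
\end{proof}

The limit in Theorem \ref{thm:stat} is the $\sigma$-finite law of the Markov chain $(y_j,z_j)$ with transition operator $H$ and invariant initial measure $M\times dz$. We call it the \emph{stationary chain}. By Lemma \ref{lem:kernel}, $H1=1$, so no mass is lost. Consequently, after inserting a cut-off in $C_c(Y)$ at the first collision, the convergence holds against all bounded continuous functions of the $n$ collisions.

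\subsection{Macroscopic initial conditions}

\begin{thm}\label{thm:macro}
Assume {\rm[D]}, {\rm[N]} and {\rm[F]}. Then the Lorentz process has a Markov limit, which is obtained as follows. Take the stationary chain $(y_j,z_j)_{j\geq0}$ and Lebesgue measure for $\xi_1\in(0,|x_1-x_0|)$. Let $v_0$ be the direction of $z_1$, put $q_0=x_1-\xi_1v_0$, and multiply the resulting measure by $\Lambda(q_0,v_0)$. Furthermore, $\Theta^{(\rho)}$ converges to the random flight process with vertices $q_0,x_1,x_2,\dots$.
\end{thm}

\begin{proof}
By approximation in $L^1$ we may assume that $\Lambda$ is continuous with compact support. For $(x_0,z_0)$ in the domain of $T_\ve$, let $\xi$ be the length of the flight to $(x_1,z_1)=T_\ve(x_0,z_0)$, and write $z_1=(v_0,w_1)$. The map
\[
(x_0,z_0,t)\mapsto(q_0,v_0)=(x_1+\ve w_1-tv_0,v_0),\qquad0<t<\xi,
\]
is injective and carries $d\mu_\ve\,dt$ to $dq\,dv$. Apply Lemma \ref{lem:void} in the directions $v_0$ and $-v_0$. It shows that the image of $\{\xi\leq2\ell\}$ has $\Lambda$-measure at least $1-O(1/\ell)$ in the limit.

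We may therefore insert a cut-off in $x_0$ with an arbitrarily small error. For a bounded continuous function $f$ of $(q_0,v_0)$ and the first $n$ collisions, we then apply Theorem \ref{thm:stat}, with $n+1$ collisions, to the bounded continuous function
\[
\int_0^{|x_1-x_0|}\Lambda(x_1-tv_0,v_0)\,f(x_1-tv_0,v_0,y_1,z_1,\dots,y_n,z_n)\,dt .
\]
The errors $O(\ve)$ in $q_0$ and $\xi$ do not affect the limit. Removing the cut-off, we obtain convergence of the $T_\ve$-orbit to the stated law, which is in particular a probability measure. Since $(q_0,v_0)$ and the weight depend only on $\xi_1$ and the collisions with indices $0$ and $1$, the limit of \eqref{record} is a Markov chain, with transition operator $H$ from the first collision on.

We next identify the $T_\ve$-orbit with the true one. On $\{\xi\leq2\ell\}$ the law of each $(x_j,z_j)$ is at most $2\ell\|\Lambda\|_\infty\mu_\ve$, and the $x_j$ are tight. By [N], with probability tending to one, $x_1,\dots,x_n$ are isolated and $z_1,\dots,z_n\in Z_0$. By [D], the probability that $q_0$ lies within $4\ve$ of a centre is $O(\ve)$. Outside the exceptional events the two orbits agree. The same bound on the laws shows that the collision durations $\ve\tau(z_j)$ tend to $0$ in probability.

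In the limit, $\xi_1$ has a density. By Lemma \ref{lem:kernel}, each $\xi_{j+1}=|x_{j+1}-x_j|$ has a conditional density at most $c\beta$, given the past. As in \cite[\S4.5]{MS}, this gives
\[
\PP(\xi_2+\dots+\xi_{n+1}\leq t)\leq(c\beta t)^n/n!,
\]
so $\sum\xi_j=\infty$ almost surely.

By Skorokhod's representation theorem we may assume that the collision data and durations converge almost surely. Then the positions converge locally uniformly, and the directions converge at every time that is not a collision time of the limit. Any fixed time is almost surely not a collision time. For hard convex bodies each collision produces exactly one jump, and the jump times converge to distinct limits, which gives convergence in the Skorokhod topology.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main}, \ref{thm:chain} and \ref{thm:subseq}]
Under [P2], Proposition \ref{prop:P1} gives the density and [N]. If $c>0$, it also gives [D] and [P1], Lemma \ref{lem:void} gives [P3], and Proposition \ref{prop:F} gives [F]. Theorem \ref{thm:macro} now yields Theorem \ref{thm:main}.

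In this case $m_x=c\,\mm$ and $\kappa_y$ depends only on the mark, so Lemma \ref{lem:kernel} provides the density $k\leq c$. Formula \eqref{kg} follows from the description in Theorem \ref{thm:macro}: use $q_0$ in place of $x_0$ as a variable, and integrate out the remaining data of the collision with index $0$. This proves Theorem \ref{thm:chain}.

Theorem \ref{thm:subseq} follows from Lemma \ref{lem:sep}, Proposition \ref{prop:marks} applied to the trivial marking, and Theorem \ref{thm:macro}.
\end{proof}

\section{Necessity, an example, and open questions}\label{sec:last}

\subsection{Proof of Theorem \ref{thm:iff}}

Sufficiency is Theorem \ref{thm:macro}. Conversely, suppose that there is a Markov limit for every scattering map. Pass to any subsequence along which the refined marks of Proposition \ref{prop:marks} satisfy [F], with data $\widetilde M$ and $\widetilde\kappa$. Let $M$ be the projection of $\widetilde M$ to $Y$. Let $\mathsf S_\Psi$ be the law of three successive collisions of the refined stationary chain, with the marks projected to $\Sigma$.

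\emph{Step 1: $\mathsf S_\Psi$ is Markovian.} Take $\Lambda$ bounded, continuous and positive. Restrict the limit law of \eqref{record} to $\{\xi_1<\eta\}$ and divide by $\eta$. By Theorem \ref{thm:macro}, the resulting law of the first three collisions comes from the stationary chain with the weight
\[
\frac1\eta\int_0^{\min(\eta,|x_1-x_0|)}\Lambda(x_1-tv_0,v_0)\,dt .
\]
As $\eta\to0$ it converges to $\Lambda(x_1,v_0)\,\mathsf S_\Psi$, in total variation on sets where $x_1$ is bounded. Thus $\mathsf S_\Psi$ does not depend on the subsequence.

By assumption, the past and the third collision are conditionally independent given the second collision. This property is preserved under weighting by a function of the past, and under limits in total variation. Hence, under $\mathsf S_\Psi$, the first and third collisions are conditionally independent given the second.

\emph{Step 2: A covariance.} Fix $f\in C_c([0,\infty)\times\Sigma\times Z)$. Let $G(\widetilde y,z)$ be a Borel version of the conditional mean of $f(\xi,\vs',z')$ under $\widetilde\kappa_{\widetilde y}$, given $z$. Let $C(y;z,z^*)$ be the covariance of $G(\widetilde y,z)$ and $G(\widetilde y,z^*)$ under the conditional law of $\widetilde y$ given $y$. The function $C$ does not depend on $\Psi$.

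In the refined stationary chain, $(\widetilde y_2,z_2)$ has law $\widetilde M\times dz$. Given this pair, the reversed preceding flight and the following flight are independent. By \eqref{reverse}, the conditional means of $f$ on these two flights are $G(\widetilde y_2,\bar z_2)$ and $G(\widetilde y_2,\Psi z_2)$. Step 1 therefore gives, for every scattering map $\Psi$,
\begin{equation}\label{cov}
C(y;\bar z,\Psi z)=0\qquad\text{for almost every }(y,z).
\end{equation}

\emph{Step 3: Varying the scattering map.} Fix one scattering map $\Psi$ and two distinct points $z^1,z^2\in Z_0$. Choose disjoint volume-preserving charts centred at these points. Given $A\in\mathrm{SL}(2d-2,\R)$, a small ball $O$ about $0$ and a small vector $b$, define an involution $\varphi_b$ as follows. It maps $O$ in the first chart to $OA+b$ in the second by $z\mapsto zA+b$. It maps $OA+b$ back by the inverse map, and it is the identity elsewhere.

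Condition (S2) for $\Psi\circ\varphi_0$ at $z^1$ says that a certain analytic function of $A$ does not vanish, and the same is true at $z^2$. Neither function is identically zero, because $Dv_+$ has rank $d-1$ and the group acts transitively on subspaces of dimension $d-1$. The group is connected, so we can choose $A$ to satisfy both conditions. For small $O$ and all small $b$, the map $\Psi\circ\varphi_b$ is then a scattering map, once the boundaries of $O$ and $OA+b$ are removed from its domain.

Apply \eqref{cov} to these maps and integrate over $b$. By Fubini's theorem, $C(y;\bar z,\Psi z^*)=0$ for almost all $(y,z,z^*)$ with $(z,z^*)$ near $(z^1,z^2)$. Since $z^1\neq z^2$ were arbitrary, $C=0$ almost everywhere.

\emph{Step 4: Conclusion.} Integrating $C$ against $a(z)a(z^*)$, with $a\in C(Z)$, shows that $\widetilde\kappa_{\widetilde y}(a\otimes f)$ has conditional variance zero given $y$. Use countable dense sets of $a$ and $f$. It follows that the projection of $\widetilde\kappa_{\widetilde y}$ to $\cM(\Sigma)$ is almost everywhere a function $\kappa_y$ of $y$. So [F] holds for the original marks along our subsequence. Both $M$ and $\kappa$ are determined by $\mathsf S_\Psi$, hence they do not depend on the subsequence. Therefore [F] holds for the whole family. \qed

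\begin{remark}
For a fixed $\cP$ of density $c>0$, condition [N] is itself necessary for the conclusions of \cite[\S1.2]{MS}. These include the statement that, for hard spheres, $\lim_\ve\Lambda(\xi_1<\eta)\sim c\beta\eta$ as $\eta\to0$. Take $r=1$ and $\ell=\eta$ in \eqref{count}, and a continuous compactly supported $\Lambda$ that is positive near $\overline B\times\US$. By the first relation in \eqref{moments},
\[
\limsup_{\ve\to0}\EE_\Lambda(N1_{N\geq2})\leq2\limsup_{\ve\to0}\bigl(\EE_\Lambda N-\Lambda(N>0)\bigr)=o(\eta).
\]
Suppose that $x\in B$ has another centre within $\eta/2$ longitudinally and $\ve/2$ transversally to $v$. Then both are counted by $N(q,v)$ for a set of $q$ of volume $\gg\eta\ve^{d-1}$. This gives [N] with the width $\ve/2$ in place of $4\ve$. Replacing $\rho$ by $8\rho$ gives [N] itself.
\end{remark}

\subsection{Proof of Theorem \ref{thm:example}}

We use two known facts about lattices.
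\begin{itemize}
\item[(i)] If $q\notin\mathbb Q^d$ and $v$ has an absolutely continuous law, then $(\Z^d-q)R(v)D_\rho$ converges in distribution to a Haar-random affine lattice of covolume one \cite[\S5]{MS1}.
\item[(ii)] For hard spheres on $\Z^d$ and every $\Lambda$, the limit of $\Lambda(\xi_1>\ell)$ exists and is at least $c_d/\ell$ for all large $\ell$, where $c_d>0$. See \cite{MS1} and \cite[Theorem 1.13]{MS3}; a lower bound of this order goes back to \cite{GW}.
\end{itemize}

Let $L_k=2^{k^2}$. For $p\in\Z^d\setminus\{0\}$ with $L_k\leq|p|<L_{k+1}$, put
\[
a_p=\begin{cases}\bigl(10\log(3+|p|)\bigr)^{-1}&\text{if $k$ is even,}\\ e^{-|p|}/10&\text{if $k$ is odd.}\end{cases}
\]
Let the $t_p$ be independent and uniform on $[0,a_p]$. We displace the lattice points radially:
\[
\cP=\{p^*:p\in\Z^d\setminus\{0\}\},\qquad p^*=p+t_p\,p/|p| .
\]
This is a Delone set of density one. Almost surely it is disjoint from $\mathbb Q^d$.

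\emph{Property (a).} Fix $q\in\cP\setminus\mathbb Q^d$ and a bounded window in $\R^d$. We compare $\cQ_\rho(q,v)$ with $(\Z^d-q)R(v)D_\rho$, and may assume that $v$ has a bounded density. By the estimate \eqref{short}, the points with $|p|\leq\eta\rho^{1-d}$ enter the window with probability $O(\eta)+o(1)$, for either set.

Suppose that $|p|>\eta\rho^{1-d}$ and that the image of $p$ or of $p^*$ lies in the window. That point then lies within $O_q(1)$ of the line $\R v$. So the ray through $p$ and $p^*$ makes an angle $O_q(\rho^{d-1}/\eta)$ with that line. The two images therefore differ by $O_q(a_p\rho^{d-2}/\eta+\rho^{d-1})$, which tends to $0$.

By (i), $\cQ_\rho(q,v)$ converges to a random affine lattice. Its law is invariant under all volume- and orientation-preserving affine maps, and it is never empty, which gives [Q1] and [Q3]. Almost surely no nonzero vector of the underlying lattice has first coordinate zero, which gives [Q2]. Condition [P1] is clear, and [P3] follows from Lemmas \ref{lem:sep} and \ref{lem:void}.

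\emph{Property (b).} Let $\Lambda$ be continuous and compactly supported in $\{|q^{\perp v}|\geq1\}$. Define $\rho_k$ by $\rho_k^{1-d}=(L_kL_{k+1})^{1/2}$, and fix a large $\ell$. An initial segment of length $\ell$ can only meet scatterers with $|p|\asymp\rho_k^{1-d}$. For large $k$, these all satisfy $L_k\leq|p|<L_{k+1}$.

For odd $k$, these scatterers lie inside the balls of radius $2\rho_k$ about the lattice points. Hence (ii) gives, with a constant $c'_d>0$,
\begin{equation}\label{odd}
\liminf_{k\text{ odd}}\Lambda(\xi_1>\ell)\geq c'_d/\ell .
\end{equation}

For even $k$, take $r=1$ in \eqref{count}. Let $\pi_p(q,v)$ be the probability, with respect to $t_p$, that $\rho_k^{d-1}p^*$ is counted by $N(q,v)$, and put $S=\sum_p\pi_p$. On the support of $\Lambda$, the relevant radial directions are uniformly transversal to $v$. So $\pi_p\ll\rho_k/a_p\to0$ uniformly. We have
\[
\EE_\Lambda S=\EE_t\EE_\Lambda N,\qquad\EE_\Lambda S^2=\EE_t\EE_\Lambda N(N-1)+\EE_\Lambda\sum_p\pi_p^2 .
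\]
For every realisation, \eqref{moments} controls the pairs at longitudinal distance greater than $\eta$. By \eqref{cap} and \eqref{near}, the other pairs contribute $O(\eta)$. The same estimates bound these moments uniformly in the realisation. Thus $\EE_\Lambda S\to\beta\ell$ and $\limsup\EE_\Lambda S^2\leq(\beta\ell)^2$, so $S\to\beta\ell$ in $L^2(\Lambda)$. Consequently
\[
\EE_t\,\Lambda(N=0)=\EE_\Lambda\prod_p(1-\pi_p)\leq\EE_\Lambda e^{-S}\to e^{-\beta\ell}.
\]
Also $\Lambda(\xi_1>\ell)\leq\Lambda(N=0)+o(1)$. By Fatou's lemma, with positive probability
\begin{equation}\label{even}
\liminf_{k\text{ even}}\Lambda(\xi_1>\ell)\leq2e^{-\beta\ell}.
\end{equation}

Choose $\ell$ with $2e^{-\beta\ell}<c'_d/\ell$, and then a realisation that satisfies \eqref{even} and avoids $\mathbb Q^d$. By Theorem \ref{thm:subseq}, \eqref{odd} and \eqref{even}, there are two subsequential limits in which $\xi_1$ has different laws. In each of them $\xi_1$ is almost surely the time of the first change of direction. So the two limit processes are distinct. \qed

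\subsection{Open questions}

We have shown that [Q1--3] are not needed, but not that they follow from [P2]. In particular we do not settle the question raised in \cite[\S5.6]{MS} of whether the limit processes $\Xi_\vs$ must be $\mathrm{SL}(d,\R)$-invariant.

The necessity in Theorem \ref{thm:iff} uses scattering maps that need not come from a billiard or a potential. We do not know whether a Markov limit for hard spheres alone implies [F].

Some condition like (S2) is required for Theorem \ref{thm:chain}, since the map $\Psi(v,w)=(-v,w)$ gives $\xi_3=\xi_2$. Condition (S2) also excludes the polyhedra of \cite{LM}. It would be interesting to find the analogue of [F] for such scatterers.

\end{document}
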